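\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\zb}{\mathbb{Z}}
\newcommand{\nb}{\mathbb{N}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\pb}{\mathbb{P}}
\newcommand{\eb}{\mathbb{E}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\zc}{\mathcal{Z}}
\newcommand{\susp}{\Sigma}
\newcommand{\fl}{\rightarrow}
\newcommand{\gfl}{\longrightarrow}
\newcommand{\ext}{\operatorname{Ext}^1}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sur}{\operatorname{Sur}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\modu}{\operatorname{mod}}
\newcommand{\kzero}{\operatorname{K}_0}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
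\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\title[Haar measure and mass formula]
{Haar measure and mass formula for 2-Calabi--Yau triangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every 2-Calabi--Yau triangulated category with finite morphism
groups carries a canonical measure, invariant under random extensions by all
rigid objects, and we prove a mass formula for it. We deduce a mutation rule
for the indices of arbitrary objects, a family of $q$-series identities, and
the value of the Cohen--Lenstra sum over the $p$-adic group ring of a cyclic
$p$-group.
\end{abstract}

\maketitle

\section*{Introduction}

In their work~\cite{CK} on cluster categories, P.~Caldero and B.~Keller
proposed to regard a cluster algebra as a Hall algebra of a 2-Calabi--Yau
triangulated category. Hall algebras rest on a way of counting objects. In an
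abelian category, an object $X$ has weight $1/|\Aut X|$. In a triangulated
category, B.~To\"en~\cite{To} and J.~Xiao--F.~Xu~\cite{XX} correct this weight
by an alternating product over all negative self-extension groups. In a
cluster category that product is infinite, and their counting does not apply.

In the present paper, we find the weight which replaces it. Let $\cat$ be any
2-Calabi--Yau triangulated category with finite morphism groups, and put
$$
w(X)=\frac{|\End X|}{|\Aut X|\;|\ext(X,X)|^{1/2}}.
$$
We prove that $w$ behaves like a Haar measure
(theorem~\ref{theo: haar}). The translations are indexed by the rigid objects
$R$, and send $X$ to the cone of a random morphism $R\fl X$. We then show that
Calabi--Yau reduction preserves $w$ up to an explicit factor
(theorem~\ref{theo: mass}). Neither result requires $\cat$ to be algebraic or
to have a cluster--tilting object. When it has one, say $T$, with $n$
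indecomposable summands of residue field $\fq$, we obtain the mass formula
$$
\sum_{\ind_T X=g} w(X)\;=\;\prod_{j\geq1}(1-q^{-j})^{-n}
\qquad\text{for every } g\in\zb^n.
$$
The sum runs over all objects of index $g$, which cannot be classified in
general. Its value depends neither on $g$, nor on the quiver of $T$, nor on its
relations.

Y.~Palu's generalized mutation rule~\cite{P2} compares two arbitrary
cluster--tilting objects $T$ and $T'$ through the matrix of indices of the
summands of $T$. The change of index is also understood for rigid
objects~\cite{DK} and, in the cluster category of a quiver with potential, for
generic objects~\cite{Pl}. For other objects, one index does not determine the
other. We show that the two are related by a doubly stochastic matrix,
governed by a random module whose moments count points of quiver Grassmannians
(theorem~\ref{theo: rule}). For a single mutation we compute this matrix. It is
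a one-parameter deformation of the Fomin--Zelevinsky rule for $g$-vectors.

We give two applications outside of cluster--tilting theory. The first is a
$q$-series identity for each simply laced Dynkin diagram
(theorem~\ref{theo: dynkin}). The second is the equality
$$
\sum_M\frac1{|\Aut M|}=\prod_{j\geq1}(1-p^{-j})^{-(k+1)},
$$
where $M$ runs through the finite modules over $\zb_p[\zb/p^k\zb]$
(theorem~\ref{theo: CL}). For $k=0$ this is the classical formula
of~\cite{CL}. Such sums were introduced by C.~Greither~\cite{Gr}, and
C.~Wittmann~\cite{Wi} proved that this one converges for all $k$.

Several earlier ideas enter the proofs. Counting a triangle by means of two of
its morphisms is the method of~\cite{To} and~\cite{XX}. Square roots of orders
of extension groups occur as weights in Donaldson--Thomas theory,
see~\cite{K2}. The normal space to the orbit of a presentation is the
$E$-invariant of~\cite{DF}; its relation to $\ext(X,X)$ for a cluster--tilting
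object is used in~\cite{Pl}, and lemma~\ref{lem: key} generalizes that
relation. Finally, once $T$ is fixed, our measure is a law of random
presentations. The laws of their cokernels, and the use of surjections as
moments, are familiar from the Cohen--Lenstra heuristics~\cite{CL,FW,SW}. What
is new is that one and the same measure serves for all $T$, and indeed for all
rigid objects. We do not settle the question of when two cluster--tilting
objects are linked by mutations. Our results hold whether they are or not.

Section~\ref{section: background} collects notation and known results.
Section~\ref{section: mass} contains the invariance theorem and the mass
formula. The mutation rule and the case of cluster categories are treated in
section~\ref{section: mutation}, and Cohen--Lenstra sums in
section~\ref{section: CL}.

\tableofcontents

\section{Notations and background}\label{section: background}

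Throughout, $\cat$ is an essentially small triangulated category with split
idempotents, in which every group $\cat(X,Y)$ is finite. It is thus a
Krull--Schmidt category. Its suspension is $\susp$, and we put
$\ext(X,Y)=\cat(X,\susp Y)$. We assume that $\cat$ is 2-Calabi--Yau, in the
sense that there are bifunctorial isomorphisms
$$
\ext(X,Y)\simeq\Hom_\zb\big(\ext(Y,X),\mathbb{Q}/\zb\big).
$$
If $\cat$ is linear over a finite field, this follows from the usual
definition. We do not assume that there is a ground field. Sums over objects
are always taken over isomorphism classes.

\subsection{The mass of an object}\label{subsection: w}

We write $(t)_m=\prod_{j=1}^m(1-t^j)$ for $0\leq m\leq\infty$. For a finite
ring $E$, let $u(E)=|E^\times|/|E|$. This number does not change when $E$ is
divided by an ideal contained in its radical. Put $u(X)=u(\End X)$. If
$X=\bigoplus X_i^{m_i}$ with the $X_i$ indecomposable and pairwise
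non-isomorphic, and if the residue field of $\End X_i$ has $t_i^{-1}$
elements, then
$$
u(X)=\prod_i(t_i)_{m_i}.
$$
We also put $\eta(X)=\prod_i(t_i)_\infty$, where $i$ runs over the summands
which occur in $X$. The \emph{mass} of $X$ is
$$
w(X)=u(X)^{-1}\,|\ext(X,X)|^{-1/2}.
$$
We will need the following classical identity, obtained by sorting partitions
according to their Durfee rectangles.

\medskip
\noindent{\bfseries Lemma} (see~\cite{An}) : {\itshape For each $g\in\zb$, we
have}
\begin{equation}\label{eq: durfee}
\sum_{\substack{a,b\geq0\\ b-a=g}}\frac{t^{ab}}{(t)_a(t)_b}=\frac1{(t)_\infty}.
\end{equation}

\subsection{Rigid objects and reduction}\label{subsection: reduction}

An object $R$ is rigid if $\ext(R,R)=0$. Let $R=R_1\oplus\cdots\oplus R_m$ be
rigid and basic. For $a\in\nb^m$, we write $R^a=\bigoplus R_i^{a_i}$. Let
$\zc_R$ be the class of objects $Y$ such that $\ext(Y,R)=0$, or equivalently
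$\ext(R,Y)=0$. Any triangle
\begin{equation}\label{eq: approx}
R^a\stackrel{f}{\gfl}Y\gfl X\stackrel{h}{\gfl}\susp R^a
\end{equation}
gives an exact sequence
$\cat(\susp R^a,\susp R)\fl\cat(X,\susp R)\fl\cat(Y,\susp R)\fl0$. Hence $h$ is
a left $\add\susp R$-approximation if and only if $Y$ lies in $\zc_R$. The
morphism $h$ is left minimal if and only if $f$ lies in the radical of $\cat$.

Given $X$, choose for $h$ the minimal approximation, and write
$Y=\overline X\oplus R^b$, where $\overline X$ has no non-zero summand in
$\add R$. This defines $a(X)$ and $b(X)$ in $\nb^m$, and an object
$\overline X$ of $\zc_R$. We put
$$
\ind_RX=b(X)-a(X)\in\zb^m.
$$
The triangle of any other approximation is the sum of the minimal one and of a
triangle $R^c=R^c\fl0\fl\susp R^c$. It therefore gives the same $\ind_RX$.

\medskip
\noindent{\bfseries Theorem}~\cite[Iyama--Yoshino]{IY} : {\itshape Assume that
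$\cat$ is a 2-Calabi--Yau category over a field. Then the quotient of $\zc_R$
by the morphisms factoring through $\add R$ is a 2-Calabi--Yau triangulated
category, whose groups $\ext$ are those computed in $\cat$.}

\medskip
Thus $w(\overline X)$ is also the mass of $\overline X$ in this Calabi--Yau
reduction. We use this fact only to interpret theorem~\ref{theo: mass}.

\subsection{Cluster--tilting objects}\label{subsection: ct}

A basic rigid object $T=T_1\oplus\cdots\oplus T_n$ is cluster--tilting if
$\zc_T=\add T$. In this case $\overline X$ vanishes for all $X$, the
triangle~\eqref{eq: approx} is the presentation
$T^a\fl T^b\fl X\fl\susp T^a$ of~\cite{KR}, and $\ind_TX$ is the index
of~\cite{P1}. Let $A=\End T$, and let $F=\cat(T,?):\cat\fl\modu A$. The functor
$F$ identifies $\add T$ with the projective modules, and $FX$ is the cokernel
of $FT^a\fl FT^b$. For a finite $A$-module $N$ and $g\in\zb^n$, we put
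$$
|N|^g=\prod_i|\Hom_A(FT_i,N)|^{g_i}.
$$
If $A$ is a quotient of the path algebra of a quiver over $\fq$, this is
$q^{g\cdot\underline{\dim}N}$.

\medskip
\noindent{\bfseries Proposition} (\cite[Palu]{P1}; see~\cite{JS} for categories
without a ground field) : {\itshape There is a homomorphism
$\theta:\kzero(\modu A)\fl\zb^n$ such that, for each triangle
$X\fl Y\fl Z\stackrel{h}{\fl}\susp X$, we have}
$$
\ind_TX-\ind_TY+\ind_TZ=\theta[\im Fh].
$$

\section{The Haar measure and the mass formula}\label{section: mass}

\subsection{Counting triangles}

For a morphism $f:X\fl Y$, define the finite group
$$
N(f)=\cat(X,Y)\big/\big(f\End(X)+\End(Y)f\big).
$$
For a triangle $\Delta$, let $E(\Delta)$ be its ring of endomorphisms. Rotating
$\Delta$ does not change the isomorphism class of this ring.

\begin{lem}\label{lem: orbit}
Let $\Delta$ be a triangle
$X\stackrel{f}{\fl}Y\stackrel{s}{\fl}Z\stackrel{h}{\fl}\susp X$. The proportion
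of elements of $\cat(X,Y)$ which lie in the orbit of $f$ under
$\Aut X\times\Aut Y$ is
$$
\frac{u(X)\,u(Y)}{u(E(\Delta))\,|N(f)|}.
$$
\end{lem}

\begin{proof}
Let $P$ be the ring of pairs $(\alpha,\beta)$ in $\End X\times\End Y$ such that
$\beta f=f\alpha$. The stabilizer of $f$ is $P^\times$. The exact sequence
$$
0\gfl P\gfl\End X\oplus\End Y\gfl\cat(X,Y)\gfl N(f)\gfl0
$$
shows that the proportion is $u(X)u(Y)/(u(P)|N(f)|)$. The ring homomorphism
$E(\Delta)\fl P$ is surjective, since commutative squares extend to morphisms
of triangles. An element of its kernel is given by an endomorphism of $Z$ which
factors both through $s$ and through $h$. Since $hs=0$, the kernel has square
zero. Hence $u(P)=u(E(\Delta))$.
\end{proof}

The next lemma is where the Calabi--Yau property produces the square root in
the definition of $w$.

\begin{lem}\label{lem: key}
Let $R\stackrel{f}{\fl}X\stackrel{s}{\fl}Y\stackrel{h}{\fl}\susp R$ be a
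triangle in which $R$ is rigid. Then
$$
|\ext(X,X)|\,|N(f)|^2=|\ext(Y,Y)|\,|N(h)|^2.
$$
\end{lem}

\begin{proof}
We compute the order of $\ext(Y,X)$ in two ways. Put
$$
C_1=\cat(R,X)/\End(X)f\quad\text{ and }\quad C_2=\cat(Y,\susp R)/h\End(Y).
$$
The triangle yields exact sequences
\begin{gather*}
0\gfl C_1\gfl\ext(Y,X)\gfl\ext(X,X)\gfl\ext(R,X),\\
0\gfl C_2\gfl\ext(Y,X)\gfl\ext(Y,Y)\gfl\ext(Y,\susp R),
\end{gather*}
whose last maps are $\ext(f,X)$ and $\ext(Y,h)$. These are dual to $\ext(X,f)$
and $\ext(h,Y)$, whose images are respectively isomorphic to
$$
I_1=\cat(X,\susp R)/h\,\cat(X,Y)\quad\text{ and }\quad
I_2=\cat(R,Y)/\cat(X,Y)f.
$$
Dual maps have images of the same order, so that
\begin{equation}\label{eq: ratio}
\frac{|\ext(Y,Y)|}{|\ext(X,X)|}=\frac{|C_1|}{|C_2|}\cdot\frac{|I_2|}{|I_1|}.
\end{equation}
We show that each of the two factors on the right equals $|N(f)|/|N(h)|$.

The kernel of $C_1\fl N(f)$ is the quotient of $\End R$ by the subgroup of
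those $\alpha$ for which $f\alpha\in\End(X)f$. The kernel of $C_2\fl N(h)$ is
the quotient of $\End R$ by the subgroup of those $\alpha$ for which
$(\susp\alpha)h\in h\End(Y)$. Each of these conditions says that $\alpha$
extends to an endomorphism of the triangle. Therefore
$|C_1|/|N(f)|=|C_2|/|N(h)|$.

Since $R$ is rigid, composition with $s$ gives isomorphisms
$$
\cat(R,X)/f\End(R)\simeq\cat(R,Y)\quad\text{ and }\quad
\cat(Y,\susp R)/\End(\susp R)h\simeq\cat(X,\susp R).
$$
They induce isomorphisms
$$
N(f)\simeq\cat(R,Y)/s\End(X)f\quad\text{ and }\quad
N(h)\simeq\cat(X,\susp R)/h\End(Y)s.
$$
Let $W=s\End(X)+\End(Y)s$, and let $\varphi\in\cat(X,Y)$. We have
$\varphi f=s\beta f$ if and only if $\varphi-s\beta$ lies in $\End(Y)s$.
Likewise, we have $h\varphi=h\gamma s$ if and only if $\varphi-\gamma s$ lies in
$s\End(X)$. The maps $\varphi\mapsto\varphi f$ and $\varphi\mapsto h\varphi$
thus give exact sequences
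\begin{gather*}
0\gfl\cat(X,Y)/W\gfl N(f)\gfl I_2\gfl0,\\
0\gfl\cat(X,Y)/W\gfl N(h)\gfl I_1\gfl0.
\end{gather*}
Hence $|I_2|/|I_1|=|N(f)|/|N(h)|$, and~\eqref{eq: ratio} proves the lemma.
\end{proof}

\subsection{Invariance under random extensions}

Let $R$ be a rigid object, not necessarily basic. Denote by $p_R(X,Y)$ the
proportion of the morphisms $R\fl X$ whose cone is isomorphic to $Y$. Denote by
$p_R^\ast(Y,X)$ the proportion of the morphisms $Y\fl\susp R$ whose cone is
isomorphic to $\susp X$. Both $p_R$ and $p^\ast_R$ are Markov kernels on the
set of isomorphism classes of $\cat$.

\begin{theo}\label{theo: haar}
\begin{itemize}
\item[a)] For each rigid object $R$ and all objects $X$ and $Y$, we have
$$
w(X)\,p_R(X,Y)=w(Y)\,p^\ast_R(Y,X).
$$
\item[b)] The measure $w$ is invariant under all the kernels $p_R$ and
$p_R^\ast$.
\item[c)] If $\cat$ has a cluster--tilting object, every function satisfying
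the equalities in a) is a scalar multiple of $w$.
\end{itemize}
\end{theo}

\begin{proof}
Consider the isomorphism classes of triangles
$\Delta: R\stackrel{f}{\fl}X\fl Y\stackrel{h}{\fl}\susp R$. They are in
bijection with the orbits of morphisms $f$ whose cone is $Y$, and also with the
orbits of morphisms $h$ whose cone is $\susp X$. By lemma~\ref{lem: orbit}, the
class of $\Delta$ contributes
$$
\frac{u(R)}{u(E(\Delta))\,|N(f)|\,|\ext(X,X)|^{1/2}}
\quad\text{ and }\quad
\frac{u(R)}{u(E(\Delta))\,|N(h)|\,|\ext(Y,Y)|^{1/2}}
$$
to the two sides of a). These are equal by lemma~\ref{lem: key}. Summing a)
over $X$, or over $Y$, gives b).

Let $w'$ be another function satisfying a). Then $w'/w$ takes the same value at
$X$ and at $Y$ as soon as $p_R(X,Y)>0$ for some rigid $R$. Let
$T^a\fl T^b\fl X\fl\susp T^a$ be a presentation of $X$. Both $p_{T^a}(T^b,X)$
and $p_{T^b}(T^b,0)$ are positive. Hence $w'(X)=w'(0)\,w(X)$.
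\end{proof}

\subsection{The mass formula}

Let $R=R_1\oplus\cdots\oplus R_m$ be rigid and basic, and let $t_i^{-1}$ be the
order of the residue field of $\End R_i$. We use the notation of
section~\ref{subsection: reduction}.

\begin{theo}\label{theo: mass}
Let $Z$ be an object of $\zc_R$ without non-zero summands in $\add R$.
\begin{itemize}
\item[a)] For all $a,b\in\nb^m$, only finitely many objects $X$ satisfy
$a(X)=a$, $b(X)=b$ and $\overline X\simeq Z$. The sum of their masses is
$$
w(Z)\prod_{i=1}^m\frac{t_i^{a_ib_i}}{(t_i)_{a_i}(t_i)_{b_i}}.
$$
\item[b)] For each $g\in\zb^m$, we have
$$
\sum_{\ind_RX=g,\ \overline X\simeq Z}w(X)=\frac{w(Z)}{\eta(R)}.
$$
\item[c)] \emph{(Mass formula)} If $T$ is cluster--tilting, then for each
$g\in\zb^n$, we have
$$
\sum_{\ind_TX=g}w(X)=\frac1{\eta(T)}.
$$
\end{itemize}
\end{theo}

\begin{proof}
Put $U=R^a$ and $Y=Z\oplus R^b$. By section~\ref{subsection: reduction}, the
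objects in a) are the cones of the radical morphisms $U\fl Y$, and no other
morphism $U\fl Y$ has such an object as its cone. In particular, there are
finitely many of them.

Let $X$ be one of them, with minimal approximation $h:X\fl\susp U$. A morphism
$X\fl\susp U$ has cone $\susp Y$ if and only if it is an approximation. The
homomorphism $\End(\susp U)\fl\cat(X,\susp U)$ sending $\alpha$ to $\alpha h$
is surjective. By minimality, $\alpha h$ is an approximation if and only if
$\alpha$ is invertible. Hence $p^\ast_U(X,Y)=u(U)$, and
theorem~\ref{theo: haar} gives
$$
w(X)=\frac{w(Y)}{u(U)}\,p_U(Y,X).
$$
The sum of the numbers $p_U(Y,X)$ is the proportion of radical morphisms in
$\cat(U,Y)$, which is $\prod t_i^{a_ib_i}$. Since $\ext(Y,Y)=\ext(Z,Z)$, we
have $w(Y)=w(Z)/u(R^b)$. This proves a). Assertion b) follows
by~\eqref{eq: durfee}, and c) is the case $R=T$, $Z=0$.
\end{proof}

\begin{cor}\label{cor: eta}
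Let $T$ be a cluster--tilting object.
\begin{itemize}
\item[a)] Every rigid object $R$ satisfies $\eta(R)\geq\eta(T)$. In particular,
the number $\eta=\eta(T)$ does not depend on $T$.
\item[b)] For each $g\in\zb^n$ and each $c\geq1$, at most $c/\eta$ objects $X$
of index $g$ satisfy $|\ext(X,X)|\leq c^2$.
\end{itemize}
\end{cor}

\begin{proof}
By the mass formula, each object has mass at most $1/\eta(T)$. The mass of the
sum of $l$ copies of $R$ tends to $1/\eta(R)$ as $l$ grows, which gives a). Each
object in b) has mass at least $1/c$.
\end{proof}

When all residue fields are the same, point a) says that cluster--tilting
objects have equally many summands, as in~\cite{DK} and~\cite{P2}. Point b) is
a quantitative counterpart, for non-rigid objects, of the theorem of~\cite{DK}
that a rigid object is determined by its index.

\subsection{A mean value formula}

Fix a cluster--tilting object $T$. By the mass formula, $\eta w$ restricts to a
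probability measure $\pb_g$ on the objects of index $g$. We write $\eb_g$ for
the associated expectation, and $\Sur$ for sets of surjective module
homomorphisms.

\begin{prop}\label{prop: mean}
Let $g\in\zb^n$.
\begin{itemize}
\item[a)] As all the $a_i$ tend to infinity, the law of the cone of a uniformly
random morphism $T^a\fl T^{a+g}$ converges to $\pb_g$.
\item[b)] For each finite $A$-module $N$, we have
$$
\eb_g\,|\Sur(FX,N)|=|N|^g\quad\text{ and }\quad
\eb_g\,|\Hom_A(FX,N)|=\sum_{L\subseteq N}|L|^g,
$$
where $L$ runs through the submodules of $N$.
\end{itemize}
\end{prop}

\begin{proof}
Let $X$ have index $g$. A morphism $X\fl\susp T^a$ has cone $\susp T^{a+g}$ if
and only if it is a left $\add\susp T$-approximation. Let $\varepsilon_a(X)$ be
the proportion of such morphisms. It tends to $1$, since with probability
tending to $1$ every element of each finite group $\cat(X,\susp T_i)$ occurs
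among the components. By theorem~\ref{theo: haar},
$$
p_{T^a}(T^{a+g},X)=u(T^{a+g})\,\varepsilon_a(X)\,w(X).
$$
This is at most $w(X)$ and tends to $\eta w(X)$, which proves a).

Let $\pi:FT^{a+g}\fl N$ be surjective. The homomorphism
$f\mapsto\pi\circ Ff$ from $\cat(T^a,T^{a+g})$ to $\Hom_A(FT^a,N)$ is onto,
since $FT^a$ is projective. Counting the pairs $(f,\pi)$ with $\pi\circ Ff=0$,
we get
$$
\sum_Xp_{T^a}(T^{a+g},X)\,|\Sur(FX,N)|=
\frac{|\Sur(FT^{a+g},N)|}{|\Hom_A(FT^a,N)|}.
$$
The right hand side tends to $|N|^g$. By Fatou's lemma, the sum of
$w(X)|\Sur(FX,N)|$ over the objects of index $g$ is finite. Dominated
convergence now gives the first equality of b). The second follows by sorting
homomorphisms according to their images.
\end{proof}

\section{The stochastic mutation rule}\label{section: mutation}

Let $T$ and $T'$ be two cluster--tilting objects, with $n$ and $n'$
indecomposable summands. They need not be linked by mutations. We use a prime
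for the notation of section~\ref{subsection: ct} when it refers to $T'$.

\subsection{The rule}

Let $G$ be the matrix whose columns are the vectors $\ind_{T'}T_i$. It is the
matrix which appears in Palu's rule $B_{T'}=GB_TG^{\mathrm t}$ for the exchange
matrices~\cite{P2}. For $g\in\zb^n$ and $g'\in\zb^{n'}$, put
$$
M_{T,T'}(g,g')=\pb_g\big(\ind_{T'}X=g'\big).
$$
For an object $X$ with minimal presentation
$T^a\stackrel{f}{\fl}T^b\fl X\stackrel{h}{\fl}\susp T^a$, let $K_X$ be the
$A'$-module $\im F'h$.

\begin{theo}\label{theo: rule}
\begin{itemize}
\item[a)] The matrix $M_{T,T'}$ is doubly stochastic, and its transpose is
$M_{T',T}$.
\item[b)] For each object $X$, we have
$\ind_{T'}X=G\,\ind_TX+\theta'[K_X]$.
\item[c)] Let $r\in\nb^{n'}$ and let $N=F\susp T'^{\,r}$. For each
$g\in\zb^n$, we have
$$
\eb_g\,|K_X|^r=\sum_{L\subseteq N}|N/L|^{-g}.
$$
\end{itemize}
\end{theo}

If $A$ is a quotient of a path algebra over $\fq$, the last sum is
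$\sum_e|\mathrm{Gr}^e(N)(\fq)|\,q^{-g\cdot e}$, where $\mathrm{Gr}^e(N)$ is the
Grassmannian of quotients of $N$ of dimension vector $e$. These are the
varieties whose Euler characteristics define the cluster character of
$T'^{\,r}$ in~\cite{P1}, up to the choice of a shift.

\begin{proof}
The entry $M_{T,T'}(g,g')$ is $\eta(T)$ times the total mass of the objects
whose two indices are $g$ and $g'$. We have $\eta(T)=\eta(T')$ by
corollary~\ref{cor: eta}, so that this expression is symmetric in $(T,g)$ and
$(T',g')$. The rows sum to $1$ by the mass formula for $T$, and the columns by
the mass formula for $T'$. This proves a). Assertion b) is the proposition of
section~\ref{subsection: ct}, applied to $T'$ and to the presentation of $X$.

Put $Y=T'^{\,r}$. The number $|K_X|^r$ is the order of the kernel of
$\ext(Y,f)$. By duality, it is the order of the cokernel of $\ext(f,Y)$. This
is the last map in the exact sequence
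$$
0\gfl\Hom_A(FX,N)\gfl\Hom_A(FT^b,N)\gfl\Hom_A(FT^a,N).
$$
If $X$ has index $g$, we thus have $|K_X|^r=|\Hom_A(FX,N)|\,|N|^{-g}$. Now c)
follows from proposition~\ref{prop: mean}.
\end{proof}

\subsection{Examples}

In both examples, $\cat$ is a cluster category over $\fq$ and $t=q^{-1}$.

\subsubsection{}
In type $A_1$, the objects are the sums $T^b\oplus\susp T^a$. Such an object
has index $b-a$ and mass $t^{ab}/((t)_a(t)_b)$, so that the mass formula
is~\eqref{eq: durfee}. For $T'=\susp T$, the module $K_X$ has dimension $a$, and
theorem~\ref{theo: rule}~c) reads
$$
(t)_\infty\sum_{b-a=g}\frac{t^{a(b-r)}}{(t)_a(t)_b}
=\sum_{j=0}^r\genfrac{[}{]}{0pt}{}{r}{j}_q t^{gj}.
$$

\subsubsection{}
In type $A_2$, there are five indecomposable objects. In a suitable cyclic
order, their indices are
$$
(0,1),\quad(1,0),\quad(1,-1),\quad(0,-1),\quad(-1,0).
$$
Two distinct ones have a one-dimensional extension space if they are not
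adjacent, and no extensions otherwise. The objects of index zero have
multiplicities $(j+k,i,j,k,i+j)$, and the mass formula gives
$$
\sum_{i,j,k\geq0}
\frac{t^{(i+j)^2+(j+k)^2+ik}}{(t)_i(t)_j(t)_k(t)_{i+j}(t)_{j+k}}
=\frac1{(t)_\infty^2}=1+2t+5t^2+10t^3+\cdots.
$$

\subsection{Back to the Fomin--Zelevinsky rule}

Assume now that $T=R\oplus T_k$ and $T'=R\oplus T_k^\ast$ are related by a
mutation~\cite{BMRRT,IY}. Thus there are exchange triangles
$$
T_k^\ast\fl R^\beta\fl T_k\fl\susp T_k^\ast\quad\text{ and }\quad
T_k\fl R^{\beta'}\fl T_k^\ast\fl\susp T_k,
$$
in which $R^\beta\fl T_k$ and $T_k\fl R^{\beta'}$ are
$\add R$-approximations. Assume that there is no loop at $k$, that is, every
non-invertible endomorphism of $T_k$ factors through $\add R$. Put $t=t_k$.

\begin{theo}\label{theo: FZ}
The row $M_{T,T'}(g,?)$ is the law of the vector $g'$ given by
$$
g'_k=-g_k,\qquad g'_i=g_i+b\beta_i-a\beta'_i\quad(i\neq k),
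$$
where the pair $(a,b)\in\nb^2$ satisfies $b-a=g_k$ and has probability
$$
(t)_\infty\,\frac{t^{ab}}{(t)_a(t)_b}.
$$
\end{theo}

\begin{proof}
Let $f:U\oplus T_k^a\fl V\oplus T_k^b$ be the minimal presentation of $X$, with
$U$ and $V$ in $\add R$. By theorem~\ref{theo: mass}~a)
and~\eqref{eq: durfee}, the pair $(a,b)$ has the stated law under $\pb_g$. It
remains to compute $\ind_{T'}X$.

Put $U_1=U\oplus R^{a\beta'}$ and $V_1=V\oplus R^{b\beta}$. Since $f$ is radical
and there is no loop at $k$, it factors through the two approximations:
$$
U\oplus T_k^a\gfl U_1\stackrel{f_1}{\gfl}V_1\gfl V\oplus T_k^b.
$$
The cones of the first and last morphisms are $(T_k^\ast)^a$ and
$\susp(T_k^\ast)^b$. Write $\ast$ for the associative operation of forming
extensions. By the octahedral axiom, $X$ belongs to
$$
(T_k^\ast)^a\ast V_1\ast\susp U_1\ast\susp(T_k^\ast)^b.
$$
Since $T'$ is rigid, the first extension splits, and so does the last. We
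obtain a triangle
$$
U_1\oplus(T_k^\ast)^b\gfl V_1\oplus(T_k^\ast)^a\gfl X\gfl
\susp\big(U_1\oplus(T_k^\ast)^b\big),
$$
which shows that $\ind_{T'}X=g'$.
\end{proof}

The pair with $ab=0$ has probability $(t)_\infty/(t)_{|g_k|}$, which tends to
$1$ as $t$ tends to $0$. It gives
$g'_i=g_i+\max(g_k,0)\beta_i-\max(-g_k,0)\beta'_i$. This is the rule for
$g$-vectors of~\cite{FZ}, established for rigid objects in~\cite{DK}.

\subsection{Cluster categories}

Let $Q$ be a Dynkin quiver with $n$ vertices, and let $\cat$ be its cluster
category~\cite{BMRRT,K1} over a field. Take for $T$ the path algebra. The
indecomposable objects $X_\alpha$ are indexed by the almost positive roots. They
are rigid, and their residue field is the ground field. The numbers
$c_{\alpha\beta}=\dim\ext(X_\alpha,X_\beta)$ and the vectors $a(X_\alpha)$,
$b(X_\alpha)$ and $g_\alpha=\ind_TX_\alpha$ do not depend on the field. For an
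alternating orientation, $c_{\alpha\beta}$ is the compatibility degree of Fomin
and Zelevinsky, see~\cite{BMRRT}.

\begin{theo}\label{theo: dynkin}
For each $g\in\zb^n$, the following identity holds in $\zb[[t]]$:
$$
\sum_{\substack{m_\alpha\geq0\\ \sum m_\alpha g_\alpha=g}}
\frac{t^{\frac12\sum_{\alpha,\beta}c_{\alpha\beta}m_\alpha m_\beta}}
{\prod_\alpha(t)_{m_\alpha}}=\frac1{(t)_\infty^n}.
$$
\end{theo}

\begin{proof}
For $t=q^{-1}$, the general term is the mass of $\bigoplus X_\alpha^{m_\alpha}$
over $\fq$. Fix $a,b\in\nb^n$, and consider the finitely many terms for which
$\sum m_\alpha a(X_\alpha)=a$ and $\sum m_\alpha b(X_\alpha)=b$. By
theorem~\ref{theo: mass}~a), their sum is
$\prod t^{a_ib_i}/((t)_{a_i}(t)_{b_i})$ for infinitely many values of $t$, and
hence as a rational function. All these terms have non-negative coefficients,
so that each of them is divisible by $t^{\sum a_ib_i}$. We may therefore sum
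over $b-a=g$ in $\zb[[t]]$, and conclude by~\eqref{eq: durfee}.
\end{proof}

\noindent{\itshape Remark:} Let $\lambda$ be a positive definite rational
symmetric form on $\zb^n$. Multiply the identity by $t^{\lambda(g,g)/2}$ and sum
over $g$. We find that the Nahm sum with matrix
$\big(c_{\alpha\beta}+\lambda(g_\alpha,g_\beta)\big)$ converges, and equals the
theta series of $\lambda$ divided by $(t)_\infty^n$. It is thus modular up to a
power of $t$. In type $A_1$, this is the one-parameter family of rank two in
Zagier's list~\cite{Za}. The Nahm equations of the matrix $(c_{\alpha\beta})$ are
the $u$-equations $u_\alpha+\prod u_\beta^{c_{\alpha\beta}}=1$, so that
theorem~\ref{theo: dynkin} may be viewed as a $q$-series counterpart of the
dilogarithm identities of~\cite{Ch} and~\cite{AFPST}.

\section{Cohen--Lenstra sums}\label{section: CL}

Let $S$ be a complete regular local ring of dimension two, with maximal ideal
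$\mathfrak m$ and a finite residue field of order $t^{-1}$. It may have mixed
characteristic. Let $f_1,\ldots,f_r$ be pairwise non-associated elements of
$\mathfrak m\setminus\mathfrak m^2$, so that each $S/(f_i)$ is a discrete
valuation ring. Put
$$
p_i=f_1\cdots f_i,\qquad p'_i=f_{i+1}\cdots f_r,\qquad
\Lambda_i=S/(p_i),\qquad\Lambda=\Lambda_r.
$$
Let $\cat$ be the stable category of maximal Cohen--Macaulay $\Lambda$-modules.
Since $\Lambda$ is reduced of dimension one, $\cat$ has finite morphism groups.
It is 0-Calabi--Yau by Auslander's duality~\cite{Au}, and $\susp^2$ is
isomorphic to the identity functor~\cite{Ei}. Thus $\cat$ satisfies the
assumptions of section~\ref{section: background}.

\subsection{A cluster--tilting object}

The next lemma is due to~\cite{BIKR} for power series rings over algebraically
closed fields of characteristic zero. We give a proof which applies to $S$.

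\begin{lem}\label{lem: ct}
The object $T=\Lambda_1\oplus\cdots\oplus\Lambda_{r-1}$ is cluster--tilting.
An object $X$ has index zero if and only if it has the same rank at all the
minimal primes of $\Lambda$. In that case, $|\ext(X,X)|=|\cat(X,X)|$.
\end{lem}

\begin{proof}
The periodic resolution of $\Lambda_i$ shows that $\ext(\Lambda_i,Y)$ is the
kernel of $p'_i$ on $Y$, modulo $p_iY$. It vanishes for $Y=\Lambda_j$ because
$S$ is factorial. Hence $T$ is rigid.

Suppose that $\ext(T,Y)=0$. Then $Y/p_iY\simeq p'_iY$ has no non-zero submodule
of finite length. Hence $p_{i-1}Y/p_iY$ is free over $S/(f_i)$. Its rank $n_i$
is the rank of $Y$ at the prime $(f_i)$, and is also the dimension of
$V_i=p_{i-1}Y/\mathfrak mp_{i-1}Y$. Multiplication by $f_i$ maps $V_i$ onto
$V_{i+1}$. We can thus choose generators $y_1,\ldots,y_{n_1}$ of $Y$ such that,
for each $i$, the elements $p_{i-1}y_j$ with $j\leq n_i$ generate $p_{i-1}Y$.
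Put $n_{r+1}=0$. For $n_{i+1}<j\leq n_i$, we subtract from $y_j$ a combination
of the $y_l$ with $l\leq n_{i+1}$ so as to have $p_iy_j=0$. The new generators
define a surjection
$$
\bigoplus_{i=1}^r\Lambda_i^{n_i-n_{i+1}}\gfl Y.
$$
Both sides have rank $n_i$ at $(f_i)$. The kernel therefore has finite length,
and so it vanishes. Thus $T$ is cluster--tilting.

The vector of ranks, taken in $\zb^r/\zb(1,\ldots,1)$, is additive on
triangles, and sends $\Lambda_1,\ldots,\Lambda_{r-1}$ to a basis. This proves
the second assertion. Since $\susp^2$ is isomorphic to the identity, the
function $Y\mapsto|\cat(X,Y)|/|\ext(X,Y)|$ is multiplicative on triangles. Its
value on the cone of a morphism $T^a\fl T^a$ is therefore $1$.
\end{proof}

\subsection{The sum over finite modules}

\begin{theo}\label{theo: CL}
We have
$$
\sum_M\frac1{|\Aut_\Lambda M|}=\frac1{(t)_\infty^r},
$$
where $M$ runs through the finite $\Lambda$-modules. In particular, for
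$\Lambda=\zb_p[\zb/p^k\zb]$, the sum equals
$\prod_{j\geq1}(1-p^{-j})^{-(k+1)}$.
\end{theo}

For $\Lambda=\fq[[x,y]]/(y(y-x^m))$, this is a result of Huang and
Jiang~\cite{HJ}. For a single singular branch $x^a=y^b$ over $\fq$, the sum is
the subject of~\cite{HJO} and~\cite{HLO}, and leads to identities of
Rogers--Ramanujan type. In the proof below, the passage to submodules of
$\Lambda^d$ is as in~\cite{Wi}, and the use of volumes goes back to~\cite{BR}.
For the duality on endomorphism rings, compare~\cite[section 7.1]{De}.

\begin{proof}
Let $K$ be the total ring of fractions of $\Lambda$, a product of local fields.
Fix $d\geq1$, and normalize the additive Haar measures on $K^d$ and on $M_d(K)$
so that $\Lambda^d$ and $M_d(\Lambda)$ have volume $1$. These two lattices are
self-dual, for the standard pairing and the trace pairing respectively. Since
$\Lambda$ is Gorenstein, the duality $L\mapsto L^\ast=\Hom_\Lambda(L,\Lambda)$
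is an involution on lattices which preserves the index of one lattice in
another. Hence $\vol(L^\ast)=\vol(L)^{-1}$ in both spaces.

Let $L$ be a lattice in $K^d$. Write $L\simeq X\oplus\Lambda^{d-\rk X}$, where
$X$ has no free summand. The lattice $\Hom_\Lambda(L,\Lambda^d)$ has volume
$\vol(L)^{-d}$. Up to a set of measure zero, it is the disjoint union of the
cosets $\varphi\Aut_\Lambda L$, one for each submodule $L'=\varphi(L)$ of
$\Lambda^d$ isomorphic to $L$. Such a coset has volume
$(\vol L'/\vol L)^d\vol(\Aut_\Lambda L)$. Therefore
\begin{equation}\label{eq: lattices}
\sum_{L'\subseteq\Lambda^d,\ L'\simeq L}|\Lambda^d/L'|^{-d}
=\frac1{\vol(\Aut_\Lambda L)}.
\end{equation}

Let $P\subseteq\End_\Lambda L$ be the ideal of the endomorphisms which factor
through a free module. It is spanned by the products $x\xi$ with $x\in L$ and
$\xi\in L^\ast$. The trace of $\alpha x\xi$ is $\xi(\alpha x)$, so that the
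dual of $P$ is $\End_\Lambda L$. By lemma~\ref{lem: ct}, we get
$$
\vol(\End_\Lambda L)^2=|\End_\Lambda(L)/P|=|\cat(X,X)|=|\ext(X,X)|.
$$
The proportion of units in $\End_\Lambda L$ is $u(X)\,(t)_{d-\rk X}$. The right
hand side of~\eqref{eq: lattices} is thus $w(X)/(t)_{d-\rk X}$. We sum over the
isomorphism classes of lattices, and sort the submodules $L'$ according to
their quotients $M$. This gives
$$
\sum_M\frac{|\Sur(\Lambda^d,M)|}{|M|^d}\cdot\frac1{|\Aut_\Lambda M|}
=\sum_{\ind_TX=0,\ \rk X\leq d}\frac{w(X)}{(t)_{d-\rk X}}.
$$
Every term on either side is non-decreasing in $d$. Passing to the limit and
applying the mass formula, we obtain
$$
\sum_M\frac1{|\Aut_\Lambda M|}=\frac1{(t)_\infty}\sum_{\ind_TX=0}w(X)
=\frac1{(t)_\infty^r}.
$$
For the group ring, take $S=\zb_p[[x]]$, and for the $f_i$ the $k+1$ cyclotomic
factors of $(1+x)^{p^k}-1$.
\end{proof}

\end{document}
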